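\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathcal F}
\newcommand{\bt}{\mathbf t}
\newcommand{\bu}{\mathbf u}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Pow}{Pow}

\begin{document}
\title{A converse to the Furstenberg--Deligne theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Adamczewski and Bell proved that, modulo a prime $p$, the Cartier operators send a diagonal
into a space whose dimension is bounded independently of $p$. We show that bounds of this
kind, taken modulo prime powers, detect functional equations in characteristic zero.
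A convergent series with integer coefficients is algebraic if and only if the images of its
powers under the Cartier operators have rank $O(s)$ modulo $p^s$ for large $p$. It is
$D$-finite if and only if the same holds for its derivatives and it is not of Liouville type.
The last condition is superfluous when the generators are independent of $p$, as they are for
diagonals. No analytic continuation and no lower bound on the radius of convergence is
assumed, and the thresholds that we obtain are best possible.
\end{abstract}

\maketitle
\tableofcontents

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

The integer sequences that arise from families of algebraic varieties obey two kinds of laws:
linear recurrences, and congruences governed by the digits of the index. The Ap\'ery numbers
$$
a(n):=\sum_{k=0}^n\binom nk^2\binom{n+k}k^2
$$
display both.

\begin{itemize}
\item[$\bullet$] They grow exponentially and satisfy
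$$(n+1)^3a(n+1)=(2n+1)(17n^2+17n+5)a(n)-n^3a(n-1).$$
Their generating series is thus \emph{$D$-finite}: it is annihilated by a nonzero linear
differential operator with coefficients in $\Q[x]$.
\item[$\bullet$] This series is the diagonal of a rational function. Here the \emph{diagonal}
of $R=\sum c(i_1,\dots,i_n)t_1^{i_1}\cdots t_n^{i_n}$ is $\Delta(R):=\sum c(i,\dots,i)x^i$.
\item[$\bullet$] Gessel \cite{Ge} found rational numbers $a'(j)$ such that, for $p$ prime
and $0\le j<p$,
$$a(pn+j)\equiv\bigl(a(j)+pn\,a'(j)\bigr)\,a(n)\pmod{p^2}.$$
\end{itemize}

Such congruences are best expressed through the \emph{Cartier operators}
$$
\Lambda_{p,j}\Bigl(\sum_{n\ge0}a(n)x^n\Bigr):=\sum_{n\ge0}a(pn+j)x^n\qquad(0\le j<p).
$$
By Christol's theorem \cite{Ch79}, an element of $\mathbb F_p[[x]]$ is algebraic exactly when
it lies in a finite-dimensional space stable under these operators. Furstenberg \cite{Fu} and
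Deligne \cite{De} proved that diagonals of algebraic series are algebraic modulo $p$.
Adamczewski and Bell \cite{AB} then bounded the dimension of the stable space independently of
$p$, which answered a question of Deligne; a much sharper bound is given in \cite{ABC}.
Reductions modulo $p^s$ have been studied by Denef and Lipshitz \cite{DL}, by Rowland and
Yassawi \cite{RY}, and recently by Shvets \cite{Sh}, whose bounds have an exponent linear
in $s$.

These results on diagonals lead from characteristic zero to congruences. The purpose of this
paper is to go back. We measure congruences as follows.

\begin{defn}
Let $\F\subset\Z[[x]]$ contain a nonzero series. We let $K_{p,s}(\F)$ denote the submodule of
$(\Z/p^s\Z)[[x]]$ generated over $\Z/p^s\Z$ by the series $\Lambda_{p,j}(g)$, for $g\in\F$
and $0\le j<p$, and $r_{p,s}(\F)$ its minimal number of generators. The \emph{Cartier rank} of
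$\F$ at level $s$ is
$$
r_s(\F):=\sup_{\mathcal G\subset\F\text{ finite}}\ \limsup_{p\to\infty}\ r_{p,s}(\mathcal G)
\ \in\{1,2,\dots,\infty\}.
$$
\end{defn}

We write $\theta:=x\,d/dx$, and we attach to a series $f$ the two families
$$
\Der(f):=\{\theta^kf\mid k\ge0\},\qquad \Pow(f):=\{f^k\mid k\ge0\}.
$$
A series is \emph{convergent} if its radius of convergence is positive. We let $\ord$ denote
the order of vanishing at $0$, and we put $1/\infty:=0$. Our first result is an analogue of
Christol's theorem in characteristic zero.

\begin{thm}\label{thm:alg}
For a convergent series $f\in\Z[[x]]$, the following are equivalent.
\begin{itemize}
\item[(i)] $f$ is algebraic over $\Q(x)$.
\item[(ii)] $r_s(\Pow f)=O(s)$.
\item[(iii)] $\sum_{s\ge1}1/r_s(\Pow f)=\infty$.
\end{itemize}
\end{thm}

For differential equations, one has to set aside series that are too well approximated by
$D$-finite series. Let $W(m,D)$ be the space of operators $\sum_{l<D}x^lP_l(\theta)$ with
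$P_l\in\Q[T]$ and $\deg P_l<m$. It has dimension $mD$, so that for any $f$ it contains some
$L\ne0$ with $\ord(Lf)\ge mD-1$.

\begin{defn}
A series $f\in\Q[[x]]$ is \emph{of Liouville type} if, for every $\lambda>0$, there exist
$m,D\ge1$ and $L\in W(m,D)$ such that $\lambda mD<\ord(Lf)<\infty$.
\end{defn}

Our main result characterizes the $D$-finite convergent series with integer coefficients, that
is, the $G$-functions in $\Z[[x]]$.

\begin{thm}\label{thm:main}
For a nonzero convergent series $f\in\Z[[x]]$, the following are equivalent.
\begin{itemize}
\item[(i)] $f$ is $D$-finite.
\item[(ii)] $f$ is not of Liouville type, and there is a constant $A$ such that
$r_{p,s}(\Der f)\le As$ for all primes $p$ and all $s\ge1$.
\item[(iii)] $f$ is not of Liouville type, and $\sum_{s\ge1}1/r_s(\Der f)=\infty$.
\end{itemize}
\end{thm}

The Liouville condition cannot be dropped (Section \ref{sec:liou}). However, the construction
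of Adamczewski and Bell gives more than a bound on a dimension: for a given rational function,
one space defined over $\Q$ serves for all large primes. This suggests a second invariant.

\begin{defn}
A $\Q$-vector space $V\subset\Q[[x]]$ \emph{absorbs} $\F$ at level $s$ if, for each $g\in\F$,
all but finitely many primes $p$ satisfy
$$
\Lambda_{p,j}(g)\in V+p^s\Z_{(p)}[[x]]\qquad(0\le j<p).
$$
We let $d_s(\F)\in\{1,2,\dots,\infty\}$ denote the least dimension of such a space.
\end{defn}

\begin{thm}\label{thm:diag}
Let $f\in\Z[[x]]$ be nonzero and convergent. Each of the following properties implies the
next one.
\begin{itemize}
\item[(i)] $f$ is the diagonal of an algebraic power series with rational coefficients.
\item[(ii)] $d_s(\Der f)=O(s)$.
\item[(iii)] $f$ is $D$-finite.
\end{itemize}
\end{thm}

\begin{rem}
Christol \cite{Ch90} conjectured that (iii) implies (i). We do not prove this conjecture, nor
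do we prove that (iii) implies (ii). If the conjecture holds, Theorem \ref{thm:diag}
characterizes diagonals by their congruences alone.
\end{rem}

The second implication in Theorem \ref{thm:diag} is a case of the following statement, in
which each level $s$ is worth a factor $e^{1/d_s}$ in the radius of convergence.

\begin{thm}\label{thm:rank}
Let $0<\rho\le1$, and let $\F\subset\Z[[x]]$ be a family of series, not all zero, that converge
in the disc $|x|<\rho$. If
$$
\sum_{s\ge1}\frac1{d_s(\F)}>\log\frac1\rho\,,
$$
then $\F$ spans a finite-dimensional vector space over $\Q(x)$.
\end{thm}

The closest earlier result known to us is due to Perelli and Zannier \cite{PZ} (see also
\cite{Za}), in their work on Ruzsa's conjecture \cite{Ru}. They proved that an integer sequence
with $a(n+p)\equiv a(n)\pmod p$ for all large $p$ and $\limsup|a(n)|^{1/n}<e$ has a $D$-finite
generating series. This is the case of Theorem \ref{thm:rank} in which $\Der(f)$ is absorbed at
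level $1$ by the line spanned by $1/(1-x)$. Like the criteria of Borel--Dwork type
\cite{Dw,An,CDT}, their theorem requires a domain of convergence that is large enough. In
Theorems \ref{thm:alg}, \ref{thm:main} and \ref{thm:diag} this requirement disappears, because
the harmonic series diverges. Our last theorem shows that this divergence is exactly what is
needed.

\begin{thm}\label{thm:sharp}
Let $\delta_1<\delta_2<\cdots$ be a finite or infinite sequence of positive integers with
$\sigma:=\sum_s1/\delta_s<\infty$. There exists $f\in\Z[[x]]$, convergent in $|x|<e^{-\sigma}$,
which is neither $D$-finite nor of Liouville type, and which satisfies
$$r_s(\Der f)\le d_s(\Der f)\le\delta_s$$
for every index $s$ of the sequence.
\end{thm}

Thus the inequality in Theorem \ref{thm:rank} cannot be replaced by an equality, and the linear
bounds in Theorems \ref{thm:main} and \ref{thm:diag} cannot be replaced by $O(s\log^2(2s))$.

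\medskip

Section \ref{sec:strat} presents the ideas of the proofs, and Section \ref{sec:liou} discusses
the Liouville condition. Section \ref{sec:cartier} bounds the Cartier ranks of $D$-finite series
and of diagonals. Section \ref{sec:det} contains the determinant estimate from which Theorems
\ref{thm:alg} and \ref{thm:main} follow. Theorems \ref{thm:diag} and \ref{thm:rank} are proved
in Section \ref{sec:rank}, and Theorem \ref{thm:sharp} in Section \ref{sec:sharp}. Section
\ref{sec:lucas} gives consequences for sequences with the Lucas property.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Strategy of proof}\label{sec:strat}

We write $g(n)$ for the coefficient of $x^n$ in a series $g$ when no confusion can arise.
Suppose that $g_1,\dots,g_m\in\Z[[x]]$ are linearly independent over $\Q(x)$, with $m$ large
and fixed. We consider the $mD$ series $x^lg_i$, for $l<D$, and we let $D$ tend to infinity.

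\medskip
\noindent\textbf{Step 1 (Shifts).} If $l\le j<p$, then
\begin{equation}\label{eq:shift}
\Lambda_{p,j}(x^lg)=\Lambda_{p,j-l}(g),
\end{equation}
while $\Lambda_{p,j}(x^lg)=x\,\Lambda_{p,j-l+p}(g)$ if $j<l<p$. Hence, for $p\ge D$, these $mD$
series have rank at most $2r_s$ modulo $p^s$ along each residue class modulo $p$.

\medskip
\noindent\textbf{Step 2 (Determinants).} A matrix of size $N=mD$ formed from their coefficients
is therefore singular modulo $p^s$ as soon as $D\le p<N/(2r_s)$. Summing over primes, we find
that level $s$ contributes about $N^2/(4r_s)$ to the logarithm of the determinant. Under a zero
estimate this logarithm is $O(N^2)$, and so $\sum1/r_s$ converges. Comparing the size of a
determinant with its divisibility is the classical method of Borel and Dwork \cite{Dw}.

\medskip
\noindent\textbf{Step 3 (Extrapolation).} When the generators do not depend on $p$, no zero
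estimate is needed. We follow the scheme of Perelli and Zannier \cite{PZ}: Siegel's lemma
provides a combination of the $x^lg_i$ with a large order $N$, and congruences force its first
nonzero coefficient to be large. Our contribution is that this coefficient is divisible by
$p^s$, apart from a small set of primes, unless $\lfloor N/p\rfloor$ is one of $d_s$ exceptional
integers. Wherever these integers lie, the remaining primes have a product of at least about
$e^{N/d_s}$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Comments on the Liouville condition}\label{sec:liou}

We will often use the following fact. The minimal number of generators of a finite
$\Z/p^s\Z$-module $K$ is the dimension of $K/pK$, and also that of the $p$-torsion of $K$.
It is therefore additive on direct sums, and it does not increase on passing to a submodule or
to a quotient.

\subsection{A lacunary example}
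Put $n_k:=2^{2^k}$ and
$$f:=\sum_{k\ge0}n_k!\,x^{n_k^2}.$$
This series has radius of convergence $1$. It is not $D$-finite, since a sequence that satisfies
a linear recurrence with polynomial coefficients and has arbitrarily long runs of zeros is
eventually zero. Modulo $p^s$, only the terms with $n_k<ps$ survive. So $K_{p,s}(\Der f)$ lies in
the span of $1$ and of the monomials $x^{\lfloor n_k^2/p\rfloor}$ with $\sqrt p\le n_k<ps$.
At most one $n_k$ lies in $[\sqrt p,p)$, and at most $s$ lie in $[p,ps)$. Hence
$$r_{p,s}(\Der f)\le s+2\qquad\text{for all $p$ and $s$.}$$
The Liouville condition is thus needed in Theorem \ref{thm:main}. Note also that $f$ reduces
modulo $p$ to a polynomial of degree less than $p^2$. Polynomial bounds on degree and height, as
in \cite{AB}, therefore do not imply $D$-finiteness.

\subsection{Powers of a transcendental series}
No such condition appears in Theorem \ref{thm:alg} because of the next lemma, which is a form of
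Gelfond's transcendence criterion \cite{Gel} for power series.

\begin{lem}\label{lem:gelfond}
Let $f\in\Q[[x]]$ be transcendental over $\Q(x)$ and let $m\ge1$. For infinitely many $D$, every
nonzero $P\in\Q[x,y]$ with $\deg_xP<D$ and $\deg_yP<m$ satisfies $\ord P(x,f)\le2mD$.
\end{lem}

\begin{proof}
Suppose that for every large $D$ some polynomial $P_D$ violates this bound. The weight
$w_D(R):=D\deg_yR+m\deg_xR$ is additive on products, and $w_D(P_D)<2mD$. So $P_D$ has an
irreducible factor $R_D$ with
$$\ord R_D(x,f)>w_D(R_D).$$
This inequality is impossible for an element of $\Q[x]$, so $\deg_yR_D\ge1$.

The resultant of $R_D$ and $R_{D+1}$ with respect to $y$ has degree at most
$$
\deg_xR_D\,\deg_yR_{D+1}+\deg_yR_D\,\deg_xR_{D+1}\le\min\bigl(w_D(R_D),\,w_{D+1}(R_{D+1})\bigr).
$$
It belongs to the ideal $(R_D,R_{D+1})$ of $\Q[x,y]$. Setting $y=f$, we see that its order
exceeds this minimum, so it is zero. Thus, for large $D$, all the $R_D$ are proportional to one
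polynomial $R$. Then $\ord R(x,f)>D$ for all large $D$, and $R(x,f)=0$, a contradiction.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Cartier operators modulo prime powers}\label{sec:cartier}

In this section we derive congruences from functional equations. We begin by comparing our two
invariants.

Let $V\subset\Q[[x]]$ have finite dimension $d$. The orders of its nonzero elements form a set
$J(V)$ of exactly $d$ integers. There is a basis $(e_i)_{i\in J(V)}$ of $V$ with $\ord e_i=i$ and
\begin{equation}\label{eq:echelon}
v=\sum_{i\in J(V)}v(i)\,e_i\qquad\text{for all }v\in V.
\end{equation}
In particular $V\cap\Z_{(p)}[[x]]$ embeds in $\Z_{(p)}^d$, so it is generated by at most $d$
elements. It follows that
\begin{equation}\label{eq:rd}
r_s(\F)\le d_s(\F).
\end{equation}

\subsection{$D$-finite series}
The following count is in the spirit of the theory of holonomic modules in positive
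characteristic \cite{Ba}.

\begin{prop}\label{prop:dfinite}
Let $f\in\Z[[x]]$ be nonzero and $D$-finite. Write its equation of minimal order as
$q\,\theta^rf=\sum_{i<r}q_i\,\theta^if$, with $q\ne0$ and the $q_i$ in $\Q[x]$ of degree at most
$h$. Then $f$ is not of Liouville type, and
$$r_{p,s}(\Der f)\le r(hs+2)\qquad\text{for all $p$ and $s$.}$$
\end{prop}

\begin{proof}
The identity $q^{k+1}\theta^{k+1}f=q\,\theta(q^k\theta^kf)-k\,\theta(q)\,q^k\theta^kf$ shows by
induction that $q^k\theta^kf$ is a combination of $f,\dots,\theta^{r-1}f$ with polynomial
coefficients of degree at most $hk$. Hence, for $L\in W(m,D)$,
\begin{equation}\label{eq:red}
q^m\,Lf=\sum_{i<r}R_i\,\theta^if,\qquad\deg R_i<D+hm.
\end{equation}
The series $f,\dots,\theta^{r-1}f$ are linearly independent over $\Q(x)$ and satisfy a linear
differential system. Shidlovskii's lemma (see \cite{BB}) then provides a constant $c$ such that
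any nonzero combination of them, with polynomial coefficients of degree at most $n$, has order at
most $rn+c$. So $Lf=0$ or $\ord(Lf)\le r(D+hm)+c$. Thus $f$ is not of Liouville type.

Now fix $p$ and $s$, and let $\Gamma$ be the group generated by the $x^l\theta^kf$ with $l<2p$
and $k<ps$. By \eqref{eq:red}, it is free of rank at most $r(2p+hps)$. Let $\overline\Gamma$ be
its image in $(\Z/p^s\Z)[[x]]$. The monic polynomial $(T^p-T)^s$ has degree $ps$ and vanishes
modulo $p^s$ at every integer. Hence $\overline\Gamma$ contains $x^lP(\theta)f$ for all $l<2p$
and all $P\in\Z[T]$.

Modulo $p^s$, the polynomial $E_j(T):=1-(T-j)^{s(p-1)p^{s-1}}$ is the indicator function of
$j+p\Z$. So if $g=\Lambda_{p,j}(\theta^kf)$ and $0\le i<p$, then
$$
x^{p+i}g(x^p)\equiv x^{p+i-j}E_j(\theta)\,\theta^kf\pmod{p^s},
$$
and the right-hand side lies in $\overline\Gamma$. Different values of $i$ give series with
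disjoint supports. Therefore $\overline\Gamma$ contains a direct sum of $p$ copies of
$K_{p,s}(\Der f)$, and $p\,r_{p,s}(\Der f)\le r(2p+hps)$.
\end{proof}

\subsection{Diagonals}
Let $\bt=(t_1,\dots,t_n)$, and let $Q\in\Z[\bt]$ satisfy $Q(0)\ne0$ and $\deg Q\le h$, where
$h\ge1$. Set
$$
\mathcal D_Q:=\{\Delta(S/Q^k)\mid S\in\Q[\bt],\ k\ge0\},\qquad
V_s:=\{\Delta(S/Q^s)\mid S\in\Q[\bt],\ \deg S\le sh\}.
$$
The spaces $V_s$ increase with $s$. Since $\theta\Delta(R)=\Delta(t_1\,\partial R/\partial t_1)$
and $x\Delta(R)=\Delta(t_1\cdots t_nR)$, the space $\mathcal D_Q$ is stable under $\theta$ and
under multiplication by $x$. The computation in the next lemma is standard; compare
\cite{DL,AB,RY}.

\begin{lem}\label{lem:absorb}
The space $V_s$ absorbs $\mathcal D_Q\cap\Z[[x]]$ at level $s$.
\end{lem}

\begin{proof}
Fix $S$ and $k$. Let $p>\max(k,\deg S)$ be a prime that divides neither $Q(0)$ nor a denominator
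of $S$. Write $Q^p=Q(\bt^p)-pB$, with $B\in\Z[\bt]$ of degree at most $ph$. In
$\Z_{(p)}[[\bt]]$ we have
$$
\frac S{Q^k}=\frac{SQ^{p-k}}{Q(\bt^p)-pB}\equiv
\sum_{i=0}^{s-1}p^i\,\frac{SQ^{p-k}B^i}{Q(\bt^p)^{i+1}}\pmod{p^s}.
$$
Let $\Lambda$ be the Cartier operator of index $j$ applied in each of the variables
$t_1,\dots,t_n$. Then $\Lambda_{p,j}\Delta=\Delta\Lambda$ and
$\Lambda(G(\bt^p)H)=G\,\Lambda(H)$. Hence
$$
\Lambda_{p,j}\Delta(S/Q^k)\equiv\sum_{i=0}^{s-1}p^i\,\Delta(S_i/Q^{i+1})\pmod{p^s},
\qquad S_i:=\Lambda(SQ^{p-k}B^i).
$$
As $\deg(SQ^{p-k}B^i)<p+(i+1)ph$, we have $\deg S_i\le(i+1)h$. So the $i$th term lies in
$V_{i+1}\subset V_s$.
\end{proof}

Counting numerators gives only $\dim V_s=O(s^n)$, which is too weak for our purpose.

\begin{lem}\label{lem:linear}
We have $\dim V_s=O(s)$.
\end{lem}

\begin{proof}
Let $U:=\sum_{|\alpha|\le h}u_\alpha\bt^\alpha$, where the $u_\alpha$ are indeterminates, and let
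$G_k:=\Delta(U^k/Q^k)$. This is a polynomial in $\bu=(u_\alpha)$ with coefficients in $\Q[[x]]$.
These coefficients span $V_k$, because every monomial of degree at most $kh$ is a product of $k$
monomials of degree at most $h$.

The series $\sum_kG_kz^k$ is the diagonal, with respect to $\bt$, of the rational power series
$Q/(Q-zU)$ over the field $\Q(\bu)$. By Lipshitz's theorem \cite{Li}, partial diagonals of
$D$-finite series over a field of characteristic zero are $D$-finite. So this series satisfies a
nonzero linear differential equation in $z$ with coefficients in $\Q[\bu,x,z]$. We obtain a
recurrence
$$
A_0(k,\bu,x)\,G_k=\sum_{i=1}^rA_i(k,\bu,x)\,G_{k-i}\qquad(k\ge k_0),
$$
where the $A_i$ are polynomials over $\Q$, and where $k_0\ge r$ is so large that
$A_0(k,\bu,x)\ne0$ for every integer $k\ge k_0$. Let $c$ bound the degrees of the $A_i$ in $x$,
and set $\Pi_k:=\prod_{k_0\le l\le k}A_0(l,\bu,x)$. By induction, $\Pi_kG_k$ is a combination of
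$G_0,\dots,G_{k_0-1}$ with coefficients in $\Q[\bu,x]$ of degree at most $ck$ in $x$.

Choose $b_1,\dots,b_e\in\Q((x))$, linearly independent over $\Q(x)$, such that
$V_{k_0}\subset\bigoplus_i\Q[x]\,b_i$. Complete them to a basis of $\Q((x))$ over $\Q(x)$. This
is also a basis of $\Q((x))[\bu]$ over the domain $\Q(x)[\bu]$. Comparing coordinates, we find
$$
G_k=\sum_{i=1}^e\gamma_{k,i}\,b_i,\qquad\gamma_{k,i}\in\Q(x)[\bu],
$$
where $\Pi_k\gamma_{k,i}$ belongs to $\Q[\bu,x]$ and has degree at most $ck+c'$ in $x$, for a
constant $c'$.

Let $\pi_k\in\Q[x]$ be the content of $\Pi_k$, viewed as a polynomial in $\bu$. By Gauss's lemma,
$\pi_k\gamma_{k,i}$ belongs to $\Q[\bu,x]$. It divides $\Pi_k\gamma_{k,i}$, so its degree in $x$
is at most $ck+c'$. Taking coefficients in $\bu$, we see that $\pi_kV_k$ lies in the span of the
$x^lb_i$ with $l\le ck+c'$. Hence $\dim V_k\le e(ck+c'+1)$.
\end{proof}

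\begin{prop}\label{prop:diag}
Let $f\in\Z[[x]]$ be nonzero.
\begin{itemize}
\item[(i)] If $f$ is the diagonal of an algebraic power series with rational coefficients, then
$d_s(\Der f)=O(s)$.
\item[(ii)] If $f$ is algebraic, then $d_s(\Pow f)=O(s)$.
\end{itemize}
\end{prop}

\begin{proof}
By Lemmas \ref{lem:absorb} and \ref{lem:linear}, it suffices to place each family in one space
$\mathcal D_Q$.

(i) By Denef and Lipshitz \cite{DL}, $f$ is the diagonal of a rational power series. Thus $f$
lies in some $\mathcal D_Q$, and so does $\Der(f)$.

(ii) By removing an initial segment of $f$ (see \cite{Fu} or \cite[Section 3]{AB}), we can write
$f=f_0+x^eg$. Here $f_0$ is a polynomial, $g\in x\Q[[x]]$, and $P(x,g)=0$ for some $P\in\Z[x,y]$
whose partial derivative $P_y$ does not vanish at the origin. Then $P(t_1t_2,t_2)=t_2Q(t_1,t_2)$
with $Q\in\Z[t_1,t_2]$ and $Q(0,0)\ne0$. We also have $P=(y-g)H$ for a unit $H$ of $\Q[[x,y]]$.
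Taking logarithmic derivatives, as in Furstenberg's formula, gives
$$
\frac{t_2^k\,P_y(t_1t_2,t_2)}{Q(t_1,t_2)}
=\sum_{i\ge0}t_2^{k-i}g(t_1t_2)^i+t_2^{k+1}\,\frac{H_y}{H}(t_1t_2,t_2).
$$
Only the term $i=k$ contributes to the diagonal, which is therefore $g^k$. Hence
$\Pow(f)\subset\Q[x,g]\subset\mathcal D_Q$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of Theorems \ref{thm:alg} and \ref{thm:main}}\label{sec:det}

Both converses rest on the following inequality.

\begin{prop}\label{prop:det}
Let $\F\subset\Z[[x]]$, and let $g_1,\dots,g_m\in\F$ be linearly independent over $\Q(x)$, with
$g_i(n)=O(C^n)$ for some $C\ge1$. Assume that, for infinitely many $D$, every nonzero series
$\sum_iP_ig_i$ with $P_i\in\Q[x]$ and $\deg P_i<D$ has order at most $\lambda mD$. Then, for
every $S\ge1$,
$$
\sum_{s=1}^S\frac1{4\,r_s(\F)}\le\lambda\log C+\frac Sm\,.
$$
\end{prop}

\begin{proof}
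Write $r_s:=r_s(\F)$. In the sums below we omit the levels with $r_s=\infty$. Let $D$ tend to
infinity through the integers given by the hypothesis, and put $N:=mD$.

The series $x^lg_i$ with $l<D$ span a space of dimension $N$. Let $n_1<\dots<n_N$ be the orders
of its nonzero elements, so that $n_N\le\lambda N$. Form the matrix whose rows are indexed by the
series $x^lg_i$ and list their coefficients of index $n_1,\dots,n_N$. By \eqref{eq:echelon}, its
determinant $\Theta$ is a nonzero integer. Its entries are $O(C^{\lambda N})$, and so
\begin{equation}\label{eq:upper}
\log|\Theta|\le\lambda N^2\log C+o(N^2).
\end{equation}

Let $p\ge D$ be a prime. For $D$ large, the module $K_s:=K_{p,s}(\{g_1,\dots,g_m\})$ has at most
$r_s$ generators for each $s\le S$. For $0\le j<p$, let $B_j$ be the block formed by the columns
with $n_k\equiv j\pmod p$, and let $c_j$ be their number. By Step 1 of Section \ref{sec:strat},
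each $\Lambda_{p,j}(x^lg_i)$ lies in $K_s+xK_s$ modulo $p^s$. The corresponding row of $B_j$
consists of coefficients of this series, at positions that do not depend on the row. So the rows
of $B_j$ span, modulo $p^s$, a module with at most $2r_s$ generators.

The block $B_j$ has rank $c_j$. Let $e_1,\dots,e_{c_j}$ be the $p$-adic valuations of its
elementary divisors. Modulo $p^s$, the module spanned by its rows needs exactly
$\#\{k\mid e_k<s\}$ generators. Hence at least $c_j-2r_s$ of the $e_k$ are at least $s$. With the
notation $y^+:=\max(y,0)$, every maximal minor of $B_j$ thus has valuation at least
$$
\sum_ke_k\ \ge\ \sum_{s\le S}(c_j-2r_s)^+ .
$$
We expand $\Theta$ along the blocks $B_0,\dots,B_{p-1}$. Since $\sum_jc_j=N$, we obtain
$$
v_p(\Theta)\ \ge\ \sum_{s\le S}\sum_{j<p}(c_j-2r_s)^+\ \ge\ \sum_{s\le S}(N-2r_sp)^+ .
$$
By the prime number theorem,
$$
\sum_p(N-2r_sp)^+\log p=\frac{N^2}{4r_s}+o(N^2),
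$$
and the primes $p<D$ contribute at most $N\sum_{p<D}\log p=N^2/m+o(N^2)$ to this sum. Therefore
$$
\log|\Theta|\ \ge\ N^2\Bigl(\sum_{s\le S}\frac1{4r_s}-\frac Sm\Bigr)+o(N^2).
$$
Comparison with \eqref{eq:upper} gives the result.
\end{proof}

In both proofs below, we choose $C\ge1$ such that the radius of convergence of $f$ exceeds $1/C$.
The coefficients of each power and of each derivative of $f$ are then $O(C^n)$.

\begin{proof}[Proof of Theorem \ref{thm:alg}]
The case $f=0$ is trivial. Otherwise (i) implies (ii) by Proposition \ref{prop:diag} and
\eqref{eq:rd}, and (ii) clearly implies (iii). Suppose now that $f$ is transcendental. By Lemma
\ref{lem:gelfond}, Proposition \ref{prop:det} applies to $1,f,\dots,f^{m-1}$ with $\lambda=2$,
for every $m$. Letting first $m$ and then $S$ tend to infinity, we get
$$\sum_{s\ge1}\frac1{r_s(\Pow f)}\le8\log C .$$
So (iii) fails.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
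By Proposition \ref{prop:dfinite}, (i) implies (ii), and (ii) clearly implies (iii). Suppose now
that $f$ is neither $D$-finite nor of Liouville type. The series $\theta^kf$ are then linearly
independent over $\Q(x)$. Moreover there is a constant $\lambda$ such that
$\ord(Lf)\le\lambda mD$ for all $m$, all $D$ and all nonzero $L\in W(m,D)$. So Proposition
\ref{prop:det} applies to $f,\theta f,\dots,\theta^{m-1}f$, with the same $\lambda$ for every
$m$. As before,
$$\sum_{s\ge1}\frac1{r_s(\Der f)}\le4\lambda\log C ,$$
and (iii) fails.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of Theorems \ref{thm:diag} and \ref{thm:rank}}\label{sec:rank}

Theorem \ref{thm:diag} follows from Proposition \ref{prop:diag} and from Theorem \ref{thm:rank}
applied to $\Der(f)$. It remains to prove the latter.

\begin{proof}[Proof of Theorem \ref{thm:rank}]
Write $d_s:=d_s(\F)$; this sequence is nondecreasing. Choose $C>1/\rho$, $S\ge1$ and $\eta>0$
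such that $d_S$ is finite and
\begin{equation}\label{eq:choice}
\sum_{s=1}^S\frac1{d_s}>\log C+3\eta .
\end{equation}
Then choose integers $M,\ell,\kappa\ge2$ with
$$
\frac SM\le\eta,\qquad\frac{\log C}{\ell-1}\le\eta,\qquad\frac{SM}\kappa\le\eta .
$$
Put $m:=\ell\kappa$. We assume that $g_1,\dots,g_m\in\F$ are linearly independent over $\Q(x)$,
and we derive a contradiction.

For $s\le S$, let $V_s$ be a space of dimension $d_s$ that absorbs $\F$ at level $s$, and put
$J_s:=J(V_s)$. We have $0\in J_s$. Otherwise every element of $V_s$ would have constant term
zero. Each coefficient $g_1(j)$, being the constant term of $\Lambda_{p,j}(g_1)$, would then be
divisible by all large primes, and $g_1$ would be zero.

\medskip
\noindent\emph{An auxiliary series.} Let $D$ be large. We look for polynomials $P_i\in\Z[x]$ of
degree less than $D$, not all zero, such that $b:=\sum_iP_ig_i$ has order at least $\kappa D$.
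This is a system of $\kappa D$ linear equations in $\ell\kappa D$ unknowns, with integer entries
of size $O(C^{\kappa D})$. By Siegel's lemma, it has a nonzero solution whose entries are at most
$\exp(\eta\kappa D+o(D))$ in absolute value.

The $g_i$ are linearly independent, so $b\ne0$. Let $N:=\ord b\ge\kappa D$. Then $b(N)$ is a
nonzero integer and, as $D\to\infty$,
\begin{equation}\label{eq:small}
\log|b(N)|\le(\log C+\eta)N+o(N).
\end{equation}

\medskip
\noindent\emph{Divisibility of $b(N)$.} For $1\le n<M$, let $\mathcal P_n$ be the set of primes
$p$ such that
$$
\frac N{n+1}<p\le\Bigl(1-\frac1\kappa\Bigr)\frac Nn\,.
$$
These sets are disjoint, and their elements exceed $N/M$. We claim that, for $D$ large,
\begin{equation}\label{eq:claim}
p^s\mid b(N)\qquad\text{whenever }s\le S,\ n\notin J_s\text{ and }p\in\mathcal P_n .
\end{equation}
Indeed, $j:=N-pn$ satisfies $D\le N/\kappa\le j<p$. By \eqref{eq:shift}, $\Lambda_{p,j}(b)$ is an
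integer combination of the series $\Lambda_{p,j-l}(g_i)$ with $l<D$. As $p$ is large, it is
congruent modulo $p^s$ to some $v\in V_s$. For $i<n$ we have $v(i)\equiv b(pi+j)=0$. Since
$n\notin J_s$, formula \eqref{eq:echelon} gives
$$
b(N)\equiv v(n)=\sum_{i\in J_s,\ i<n}v(i)\,e_i(n)\pmod{p^s}.
$$
The rational numbers $e_i(n)$ with $n<M$ form a finite set that does not depend on $D$, so they
are $p$-integral. The right-hand side is thus divisible by $p^s$, which proves \eqref{eq:claim}.

\medskip
\noindent\emph{Conclusion.} By \eqref{eq:claim}, for $p\in\mathcal P_n$ the valuation $v_p(b(N))$
is at least the number of $s\le S$ with $n\notin J_s$. The prime number theorem gives
$$
\sum_{p\in\mathcal P_n}\log p\ \ge\ N\Bigl(\frac1{n(n+1)}-\frac1\kappa\Bigr)+o(N).
$$
The set $J_s$ contains $d_s-1$ positive integers, and the weights $1/(n(n+1))$ decrease. Hence
$$
\sum_{\substack{1\le n<M\\ n\notin J_s}}\frac1{n(n+1)}
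\ \ge\ \Bigl(1-\frac1M\Bigr)-\Bigl(1-\frac1{d_s}\Bigr)=\frac1{d_s}-\frac1M\,.
$$
Summing over $s$, we find
$$
\log|b(N)|\ \ge\ N\sum_{s=1}^S\Bigl(\frac1{d_s}-\frac1M-\frac M\kappa\Bigr)+o(N)
\ \ge\ N\Bigl(\sum_{s=1}^S\frac1{d_s}-2\eta\Bigr)+o(N).
$$
Together with \eqref{eq:small}, this contradicts \eqref{eq:choice}. So the span of $\F$ over
$\Q(x)$ has dimension less than $\ell\kappa$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Series of small Cartier rank that are not $D$-finite}\label{sec:sharp}

In this section we prove Theorem \ref{thm:sharp}, by adapting the construction of
pseudo-polynomials due to Hall \cite{Ha} and Ruzsa \cite{Ru}. Put
$$
\nu(y):=\#\{s\mid\delta_s\le y\},\qquad M_N:=\prod_pp^{\nu(N/p)} .
$$
By the prime number theorem and dominated convergence,
\begin{equation}\label{eq:MN}
\log M_N=\sum_s\ \sum_{p\le N/\delta_s}\log p=\sigma N+o(N).
\end{equation}
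Every integer sequence has a unique expansion $a(n)=\sum_Nc_N\binom nN$ with $c_N\in\Z$. We say
that the sequence is \emph{admissible} if $M_N$ divides $c_N$ for all $N$.

\begin{lem}\label{lem:adm}
If $a$ is a nonzero admissible sequence and $f=\sum a(n)x^n$, then $d_s(\Der f)\le\delta_s$.
\end{lem}

\begin{proof}
The coefficients of the sequence $n\,a(n)$ in the binomial basis are $N(c_{N-1}+c_N)$. Since the
$\delta_s$ are distinct, $M_N/M_{N-1}$ is a product of distinct primes dividing $N$. So $n\,a(n)$
is admissible too. It therefore suffices to find one space of dimension $\delta_s$ that absorbs,
at level $s$, the generating series of all admissible sequences.

Let $\tau$ be the shift operator on sequences and $\nabla:=\tau-1$. We have
$\nabla^ka(n)=\sum_Nc_{N+k}\binom nN$, so $\nabla^ka$ is divisible by $p^{\nu(k/p)}$. Also
$\tau^p-1=\nabla^p+pE(\nabla)$ for some $E\in\Z[T]$. Hence $(\tau^p-1)^{\delta_s}a$ is a sum of
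terms divisible by $p^{i+\nu(\delta_s-i)}$, for $0\le i\le\delta_s$. If $i<s$, then
$\delta_{s-i}\le\delta_s-i$, and so $\nu(\delta_s-i)\ge s-i$. Thus
$$(\tau^p-1)^{\delta_s}a\equiv0\pmod{p^s}.$$
By Newton's interpolation formula, each sequence $n\mapsto a(pn+j)$ is congruent modulo $p^s$ to
an integer combination of the $\binom ni$ with $i<\delta_s$. The span of the series
$x^i/(1-x)^{i+1}$, for $i<\delta_s$, has the required property.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
We construct an admissible sequence term by term, and we let $f$ be its generating series. Once
$a(0),\dots,a(N-1)$ are chosen, admissibility only prescribes the class of $a(N)$ modulo $M_N$.
This leaves $N^2+1$ possible values in the interval $[0,(N^2+1)M_N)$.

The terms already chosen determine the spaces
$$E_N(m,D):=\{L\in W(m,D)\mid\ord(Lf)\ge N\}.$$
For $L=\sum_lx^lP_l(\theta)$, the coefficient of $x^N$ in $Lf$ is $P_0(N)a(N)$ plus a known
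quantity. Consider a pair $(m,D)$ with $mD\le N$. If $E_N(m,D)$ contains an operator with
$P_0(N)\ne0$, we select one, and we forbid the value of $a(N)$ that makes this coefficient
vanish. This ensures that $E_{N+1}(m,D)\subsetneq E_N(m,D)$. There are at most $N^2$ such pairs,
so some value of $a(N)$ remains available.

Now let $L\in W(m,D)$ have $P_0\ne0$, and suppose that $\ord(Lf)\ge3mD$. Then $L\in E_N(m,D)$ for
all $N\le3mD$. So the dimension of $E_N(m,D)$ drops at each $N\in[mD,3mD)$ that is not a root of
$P_0$. There are more than $mD$ such integers, which is impossible. Hence $\ord(Lf)<3mD$.

Any nonzero element of $W(m,D)$ has the form $x^lL$, with $l<D$ and $L$ as above. Its value at
$f$ therefore has order less than $4mD$. So $f$ is neither $D$-finite nor of Liouville type. It
converges in $|x|<e^{-\sigma}$ by \eqref{eq:MN}, and the bounds on its Cartier ranks follow from
Lemma \ref{lem:adm} and \eqref{eq:rd}.
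\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Differential equations for series with the Lucas property}\label{sec:lucas}

We finally return to congruences of the shape found by Gessel.

\begin{cor}\label{cor:gessel}
Let $a,w_1,\dots,w_r$ be integer sequences and let $S\ge1$. Assume that, for every large prime $p$
and every $j$ with $0\le j<p$, there are polynomials $B_1,\dots,B_r\in\Z[T]$ such that
$$
a(pn+j)\equiv\sum_{i=1}^rB_i(pn)\,w_i(n)\pmod{p^S}\qquad\text{for all }n\ge0 .
$$
If
$$
\limsup_{n\to\infty}|a(n)|^{1/n}<\exp\Bigl(\frac1r\Bigl(1+\frac12+\dots+\frac1S\Bigr)\Bigr),
$$
then $f:=\sum a(n)x^n$ is $D$-finite. In particular, a convergent series is $D$-finite as soon as
it satisfies such congruences for every $S$, with $r$ fixed.
\end{cor}

\begin{proof}
We may assume that $f\ne0$. Let $s\le S$. Modulo $p^s$, the sequence $(pn+j)^ka(pn+j)$ is an
integer combination of the $rs$ sequences $n^lw_i(n)$ with $l<s$. Hence $d_s(\Der f)\le rs$, and
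Theorem \ref{thm:rank} applies.
\end{proof}

An integer sequence with $a(0)=1$ has the \emph{Lucas property} if $a(pn+j)\equiv a(n)a(j)\pmod p$
for all primes $p$, all $n\ge0$ and all $0\le j<p$. In their study of algebraic independence,
Adamczewski and Bell \cite{AB} consider the class $\mathcal L$ of series that have this property
and are also $D$-finite. We can say exactly how slowly a sequence must grow for the second
requirement to follow from the first.

\begin{cor}
The generating series of a sequence with the Lucas property belongs to $\mathcal L$ if
$\limsup|a(n)|^{1/n}<e$. This is no longer true if equality is allowed.
\end{cor}

\begin{proof}
The first assertion is the case $r=S=1$ of Corollary \ref{cor:gessel}. For the second, suppose
that $a(0),\dots,a(N-1)$ are given. The Lucas property then only prescribes the class of $a(N)$
modulo $\prod_{p\le N}p=e^{N+o(N)}$. Choosing at each step one of the two smallest nonnegative
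representatives, we obtain uncountably many sequences with the Lucas property and
$\limsup|a(n)|^{1/n}\le e$. A $D$-finite element of $\Z[[x]]$ is determined by an operator over
$\Q$ and finitely many coefficients, so only countably many of these sequences have a $D$-finite
generating series.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
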